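\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\bOmega}{\boldsymbol{\Omega}}
\newcommand{\tOmega}{\widetilde{\Omega}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the $K$-theoretic quiver formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Buch's formula for the Grothendieck class of a
quiver variety, including his algorithm for the coefficients, over any
Noetherian scheme.  The cancellation property of stable Grothendieck
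polynomials reduces the Gysin formula behind the algorithm to the
decomposition of a symmetric group into cosets.  This one argument replaces
the $K$-theoretic Jacobi--Trudi, Thom--Porteous, and factorization formulas
of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Consider maps of vector bundles $E_0 \to E_1 \to \dots \to E_n$ on a
non-singular variety $X$, together with integers
$r = (r_{ij})_{0 \le i \le j \le n}$ such that $r_{ii} = \rank E_i$.  The
\emph{quiver variety} $\Omega_r \subset X$ is the subscheme cut out by the
minors of size $r_{ij}+1$ of the composite maps $E_i \to E_j$, for all
$i<j$.  We always assume that $r$ is the array of ranks of some sequence of
linear maps, a condition which does not depend on the field.  The expected
codimension of $\Omega_r$ is
\[ d(r) = \sum_{i<j} (r_{i,j-1}-r_{ij})(r_{i+1,j}-r_{ij}) . \]
Buch \cite{B} proved that if $\Omega_r$ has this codimension, then
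\begin{equation}\label{eq:intro}
  [\cO_{\Omega_r}] = \sum_{|\mu| \ge d(r)} c_\mu(r)\,
  G_{\mu_1}(E_1-E_0) \cdots G_{\mu_n}(E_n-E_{n-1})
\end{equation}
in the Grothendieck ring of $X$.  Here $\mu = (\mu_1,\dots,\mu_n)$ runs
through finitely many sequences of partitions, $|\mu| = \sum |\mu_i|$, the
$G_\lambda$ are stable Grothendieck polynomials, and the integers $c_\mu(r)$
come from an explicit recursion.  His full statement
\cite[Thm.~4.1]{B} concerns a localized class, and allows any Noetherian
scheme $X$ and any codimension.  That is the statement we prove.

Buch's argument follows the proof of the cohomological formula of Buch and
Fulton \cite{BF}, which pushes a class down a tower of Grassmann bundles.
The work lies in supplying three tools in $K$-theory.  The first is a
Thom--Porteous formula, derived from a theorem of Fulton and Lascoux
\cite{FL}.  The second is a factorization formula from \cite{BLR}.  The
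third and hardest is an analogue of a Gysin formula of Pragacz \cite{P}.  It
occupies the last two sections of \cite{B}, and rests on a Jacobi--Trudi
formula which is proved from two Pieri rules by cancelling colored and marked
Young diagrams.  The extension to Dynkin quivers in \cite{BD} builds on the
same results.  Knutson and Shimozono \cite{KS} and Allman \cite{A} compute
the pushforward by other means, and express it by divided differences and by
iterated residues, respectively, rather than by Buch's recursion.  The signs
of the $c_\mu(r)$, which we do not discuss, were determined in
\cite{BA, Mi}.

We replace all three tools by the identity
\begin{equation}\label{eq:introgysin}
  \pi_*\big( \epsilon(E,Q)\, G_I(Q)\, G_J(A-E) \big)
  = G_{I+(e-d)^q,\,J}(F-E) .
\end{equation}
Here $\pi$ is the projection of a Grassmann bundle with tautological sequence
$0 \to A \to F \to Q \to 0$, the bundles $A,Q,E$ have ranks $d,q,e$, and
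$\epsilon(E,Q)$ is the Koszul class of $\Hom(E,Q)$.  The point is that the
left side, like the right side, is unchanged when the same line bundle is
added to $E$ and to $F$.  This lets us assume that $E=0$ and that $d$ is
large.  The identity then says only that one can symmetrize a monomial over
$S_{q+d}$ by summing first over $S_q \times S_d$ and then over its cosets.
No tableaux, Pieri rules, or residues are needed.

Several ingredients are borrowed.  The induction is that of \cite{BF}.  We
assemble its steps into one resolution of singularities, of the kind
constructed by Reineke \cite{Re} and used in \cite{KS, BD, A}.  For Schur
functions and $E=0$, equation \eqref{eq:introgysin} is due to J\'ozefiak,
Lascoux, and Pragacz \cite{JLP}.  Proofs of such formulas by localization or
symmetrization can be found in \cite{W, NN}, and related identities for
supersymmetric Schur functions in \cite{Ri}.  Reasoning with a cancellation
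property is classical \cite[I.3, Ex.~23--24]{Mac}.  The closest precedent
known to us is the proof by Rim\'anyi and Szenes \cite[\S4]{RS} of their
residue formula for $G_I$, which also checks the straightening rule and
discards the second alphabet by supersymmetry.  We apply this reduction
to the pushforward itself, so that neither side of \eqref{eq:introgysin} has
to be converted into a residue.

Beyond basic properties of Grothendieck polynomials we quote two results,
both of which Buch's proof also takes as input.  One is the existence of the
coproduct of \cite{BLR}, which is needed to state the algorithm.  The other
is that the universal quiver variety over a field is integral with rational
singularities \cite{LM}.  Nothing proved in \cite{B} is used.

Section~\ref{sec:groth} lists the facts about Grothendieck polynomials that
we need, and Section~\ref{sec:seq} extends them to integer sequences.
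Section~\ref{sec:formula} states the quiver formula and derives it from
\eqref{eq:introgysin}, which is proved in Section~\ref{sec:gysin}.


\section{Grothendieck polynomials}\label{sec:groth}

Write $a \oplus b = a+b-ab$, $\;a \ominus b = (a-b)/(1-b)$, and
$\bar b = 0 \ominus b$.  Then
\[ \bar b \oplus b = 0 \qquad\text{and}\qquad a \ominus \bar b = a \oplus b . \]
Let $s_i$ exchange $x_i$ and $x_{i+1}$.  The isobaric divided difference of a
polynomial $g$ is
\[ \pi_i(g) = \frac{(1-x_{i+1})\,g - (1-x_i)\,s_i g}{x_i-x_{i+1}} . \]
By a classical identity \cite{D}, the composite of these operators along any
reduced word for the longest element of $S_m$ is the symmetrizer
\[ \Pi_m(g) = \sum_{w \in S_m}
   w \bigg( \frac{g}{\prod_{1 \le i<j \le m} (x_i \ominus x_j)} \bigg) . \]
Thus $\Pi_m$ maps polynomials to symmetric polynomials, is linear over the
symmetric polynomials, and satisfies $\Pi_m(1)=1$ and $\Pi_m \pi_i = \Pi_m$
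for $i<m$.  If $f=q+d$, then grouping the terms by cosets of
$S_q \times S_d$ gives
\begin{equation}\label{eq:coset}
  \Pi_f\big( g(x_1,\dots,x_q)\, h(x_{q+1},\dots,x_f) \big)
  = \sum_S \frac{(\Pi_q g)(x_S)\; (\Pi_d h)(x_{S^c})}
                {\prod_{i \in S,\, j \in S^c} (x_i \ominus x_j)} .
\end{equation}
Here $S$ runs through the $q$-element subsets of $\{1,\dots,f\}$, $S^c$ is
the complement, and $x_S = (x_i)_{i \in S}$.

For a partition $\lambda$ with $\ell(\lambda)$ non-zero parts, let
$G_\lambda(x;y)$ be the double stable Grothendieck polynomial of Fomin and
Kirillov \cite{FK}.  It is the limit of the double Grothendieck polynomials of
the Grassmannian permutations of shape $\lambda$, as the position of the
descent tends to infinity.  We write $G_\lambda(x)$ when $y$ is empty.  Only
the following three properties will be used.

\begin{enumerate}
\item[(G1)] In finitely many variables, $G_\lambda(x;y)$ is an integer
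  polynomial which is symmetric in $x$ and in $y$.  It is unchanged when a
  zero is adjoined to $x$ or to $y$, and it has the \emph{cancellation
  property}
  \[ G_\lambda(x,\bar t\,;\,y,t) = G_\lambda(x;y) . \]
\item[(G2)] If $m \ge \ell(\lambda)$, then
  $G_\lambda(x_1,\dots,x_m) = \Pi_m\big( \prod_{i=1}^m x_i^{\lambda_i+m-i} \big)$.
\item[(G3)] For each $\nu$ there are integers $d^\nu_{\sigma\tau}$, almost
  all zero, such that
  \[ G_\nu(x,x';y,y') = \sum_{\sigma,\tau} d^\nu_{\sigma\tau}\,
     G_\sigma(x;y)\, G_\tau(x';y') . \]
\end{enumerate}
For (G1) see \cite{FK} or \cite[\S2]{BD}.  Property (G2) is the recursive
definition of Grothendieck polynomials, started from a dominant permutation;
see \cite[Prop.~3.3]{RS}.  Property (G3) is the coproduct of
\cite[\S6]{BLR}.

By (G2), the lowest term of $G_\lambda(x)$ is the Schur function $s_\lambda$.
Hence the $G_\lambda$ are a basis of their span $\Gamma$, and
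$d^\nu_{\sigma\tau}=0$ unless $|\sigma|+|\tau| \ge |\nu|$.  For
$\ell = \ell(\lambda)$, (G2) also shows that $x_1 \cdots x_\ell$ divides
$G_\lambda(x_1,\dots,x_\ell)$, so
\begin{equation}\label{eq:vanish}
  G_\lambda(x_1,\dots,x_m) = 0 \qquad \text{if } m < \ell(\lambda) .
\end{equation}

Let $K^\circ X$ and $K_\circ X$ be the Grothendieck groups of vector bundles
and of coherent sheaves on a Noetherian scheme $X$.  Pushforwards are taken in
$K_\circ$.  We use the same symbol for a class in $K^\circ X$, its pullbacks,
and its image in $K_\circ X$.  Let $F$ and $E$ be bundles of ranks $f$ and
$e$, written formally as sums of line bundles $L_i$ and $M_k$.  A polynomial
which is symmetric in $x_1,\dots,x_f$ and in $y_1,\dots,y_e$ defines a class
in $K^\circ X$ by the substitution $x_i = 1-L_i^{-1}$, $y_k = 1-M_k$.  In
this way $G_\lambda(x;y)$ defines $G_\lambda(F-E)$, and
$\prod_{i,k}(x_i \oplus y_k)$ defines the Koszul class
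\[ \epsilon(E,F) = \sum_{j \ge 0} (-1)^j
   \big[ {\textstyle\bigwedge^j} (E \otimes F^\vee) \big] . \]
If $A \subset E$ is a subbundle, then (G3) and cancellation give
\begin{equation}\label{eq:split}
  G_\nu(F-A) = \sum_{\sigma,\tau} d^\nu_{\sigma\tau}\,
  G_\sigma(E/A)\, G_\tau(F-E) .
\end{equation}


\section{Sequences of integers}\label{sec:seq}

The algorithm produces integer sequences which need not be partitions, and
converts them to partitions by a straightening rule.  We check here that (G2)
is compatible with this rule.

Let $I=(I_1,I_2,\dots)$ be a finite sequence of integers, extended by zeros,
and put $|I| = \sum I_i$.  Call $m$ \emph{large for $I$} if $I_i=0$ for $i>m$
and $I_i+m-i \ge 0$ for $i \le m$.  For such $m$ set
\[ \cG_I = \Pi_m\Big( \prod_{i=1}^m x_i^{I_i+m-i} \Big) . \]

\begin{lemma}\label{lem:straight}
If $a<b$ and $m$ is large for $(I,a,b,J)$, then
\begin{equation}\label{eq:straight}
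  \cG_{I,a,b,J} = \sum_{k=a+1}^{b} \cG_{I,b,k,J}
                - \sum_{k=a+1}^{b-1} \cG_{I,b-1,k,J} ,
\end{equation}
and $m$ is large for every sequence on the right.
\end{lemma}

\begin{proof}
Let $a$ be in position $i$.  Then $i<m$, because the entries from position
$m$ onward are weakly decreasing.  Both new entries exceed $a$, so $m$
remains large.

Put $u=x_i$, $v=x_{i+1}$, and $[j,k] = u^j v^k - u^k v^j$.  The monomial
defining $\cG_{I,j,k,J}$ is $u^{j+1}v^k$ times a factor which is symmetric in
$u,v$ and independent of $j,k$.  Since $\Pi_m = \Pi_m\pi_i$, it suffices to
prove \eqref{eq:straight} with $\cG_{I,j,k,J}$ replaced by
\[ (u-v)\, \pi_i(u^{j+1}v^k) = [j+1,k] - [j+1,k+1] . \]
The two sums now telescope to $[b+1,a+1]$ and $[b,a+1]$.  Their difference is
$[a+1,b]-[a+1,b+1]$, which is the left side.
\end{proof}

The sequences on the right of \eqref{eq:straight} are lexicographically
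larger than the one on the left, their entries stay in the same range, and
their sums are no smaller.  Repeated use of the rule therefore terminates in
a finite integer combination $\cG_I = \sum \delta_{I,\lambda}\, \cG_\lambda$
over partitions with $|\lambda| \ge |I|$, valid for all large $m$ at once.
By (G2) and linear independence, the coefficients do not depend on the order
of the steps.  Define
\[ G_I = \sum_\lambda \delta_{I,\lambda}\, G_\lambda \in \Gamma . \]
This is the element $G_I$ of \cite[\S3]{B}, which is computed by the same
rule.  It inherits (G1), and
\begin{equation}\label{eq:sym}
  G_I(x_1,\dots,x_m) = \Pi_m\Big( \prod_{i=1}^m x_i^{I_i+m-i} \Big)
  \qquad \text{if $m$ is large for $I$.}
\end{equation}
We write $(c)^q$ for the sequence with $q$ entries equal to $c$, and add
sequences termwise.


\section{A formula for quiver varieties}\label{sec:formula}

From now on $X$ is any Noetherian scheme.  Let $p : H \to X$ be the total
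space of $\bigoplus_{j=1}^n \Hom(E_{j-1},E_j)$, and let
$\tOmega_r \subset H$ be the quiver variety of the tautological maps.  The
given maps on $X$ form a section $s$ of $p$ with
$s^{-1}(\tOmega_r) = \Omega_r$.  Buch's localized class is
\[ \bOmega_r = s^![\cO_{\tOmega_r}]
   = \sum_{j \ge 0} (-1)^j \big[ \Tor_j^H(\cO_X,\cO_{\tOmega_r}) \big]
   \in K_\circ \Omega_r . \]

His algorithm defines an element
\[ P_r = \sum_\mu c_\mu(r)\, G_{\mu_1} \otimes \dots \otimes G_{\mu_n}
   \in \Gamma^{\otimes n} \]
by recursion on $n$.  For $n=0$ we take $P_r=1$.  For $n \ge 1$, put
$\bar r_{ij} = r_{i,j+1}$ for $0 \le i \le j \le n-1$.  If a sequence of
linear maps has ranks $r$, then the sequence of their images has ranks
$\bar r$.  For $1 \le i \le n$ put
\[ q_i = r_{ii}-r_{i-1,i}, \qquad R_i = (r_{i-1,i-1}-r_{i-1,i})^{q_i} . \]
Then
\begin{equation}\label{eq:alg}
  P_r = \sum_{\nu} c_\nu(\bar r) \sum_{\sigma,\tau}
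  \Big( \prod_{i=1}^{n-1} d^{\nu_i}_{\sigma_i\tau_i} \Big)
  \bigotimes_{i=1}^n G_{R_i+\sigma_i,\,\tau_{i-1}} .
\end{equation}
The inner sum runs over partitions $\sigma_1,\dots,\sigma_{n-1}$ and
$\tau_1,\dots,\tau_{n-1}$ with $\ell(\sigma_i) \le q_i$, while $\sigma_n$ and
$\tau_0$ are empty.  The sequence $R_i+\sigma_i$ has exactly $q_i$ entries,
some of which may be zero.  For $n=1$ the recursion gives $P_r = G_{R_1}$,
which is the starting point in \cite{B}.

\begin{thm}[Buch]\label{thm:main}
Only finitely many of the integers $c_\mu(r)$ are non-zero, and these have
$|\mu| \ge d(r)$.  The class $\bOmega_r$ maps to
\begin{equation}\label{eq:main}
  \sum_\mu c_\mu(r)\, G_{\mu_1}(E_1-E_0) \cdots G_{\mu_n}(E_n-E_{n-1})
  \ \in K_\circ X .
\end{equation}
\end{thm}

To prove this we resolve $\tOmega_r$.  Let $\rho : Y \to X$ be the bundle
which parametrizes a flag
\[ A_{0j} \subset A_{1j} \subset \dots \subset A_{jj} = E_j ,
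   \qquad \rank A_{ij} = r_{ij} , \]
in each $E_j$.  Let $W_{ij} \subset \Hom(E_{j-1},E_j)$ be the sheaf on $Y$ of
maps which send $A_{k,j-1}$ into $A_{kj}$ for $i \le k<j$.  Thus $W_{jj}$
consists of all maps.  For $i<j$, restriction gives an exact sequence
\begin{equation}\label{eq:filt}
  0 \to W_{ij} \to W_{i+1,j} \to \Hom(A_{i,j-1},\,A_{i+1,j}/A_{ij}) \to 0 ,
\end{equation}
where the last map is onto because $W_{i+1,j}$ contains
$\Hom(E_{j-1},A_{i+1,j})$.  So $Z = \bigoplus_j W_{0j}$ is a subbundle of
$H \times_X Y$.  On its total space the map $E_i \to E_j$ factors through
$A_{ij}$, so the projection to $H$ defines a proper morphism
$\psi : Z \to \tOmega_r$.

We quote the following facts for $X = \Spec k$ with $k$ algebraically closed.
Lakshmibai and Magyar \cite[\S2.2]{LM} proved that the scheme $\tOmega_r$ is
isomorphic to an open subset of a Schubert variety.  It is therefore
integral, normal, and Cohen--Macaulay, and it has a resolution of
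singularities whose structure sheaf has no higher direct images \cite{Ra}.
These higher direct images do not depend on the resolution, in any
characteristic \cite[Thm.~1]{CR}.

\begin{lemma}\label{lem:res}
For any $X$ we have $\psi_*\cO_Z = \cO_{\tOmega_r}$ and $R^i\psi_*\cO_Z = 0$
for $i>0$.  Moreover $\tOmega_r$ is flat over $X$.
\end{lemma}

\begin{proof}
Over an algebraically closed field, $Z$ is smooth and irreducible.  On the
non-empty open subset of $\tOmega_r$ where every map $E_i \to E_j$ has rank
exactly $r_{ij}$, taking $A_{ij}$ to be the image of this map defines an
inverse of $\psi$.  So $\psi$ is a resolution, and the quoted facts apply.
Flat base change extends the result to all fields.

The rest is a standard base change argument.  The assertions are local on
$X$, so we may assume that $X$ is affine and the bundles are trivial.  Then
everything is pulled back from $\Spec \Z$.  Over $\Z$, the coordinate ring
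$C$ of $\tOmega_r$ and the groups
\[ V^i = H^i(Z,\cO_Z) = \bigoplus_{m \ge 0} H^i(Y,\Sym^m Z^\vee) \]
are graded, and finitely generated in each degree.  For each prime $l$ there
is an exact sequence
\[ 0 \to V^i/lV^i \to H^i(Z_{\mathbb F_l},\cO) \to V^{i+1} . \]
By the case of fields, the middle term vanishes for $i>0$.  Hence $V^i=0$ for
$i>0$.  Taking $i=0$ then shows that $C \to V^0$ is bijective modulo every
prime.  As $V^0$ is torsion free, this map is bijective.  A \v{C}ech complex
of $\cO_Z$ is thus a finite resolution of the flat $\Z$-module $C$ by flat
$\Z$-modules, so it remains a resolution after tensoring with any ring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sum \eqref{eq:alg} is finite by (G3).  Neither the coproduct nor
straightening lowers the total weight, and
$d(r) = d(\bar r) + \sum |R_i|$.  The first assertion follows by induction.

By \eqref{eq:filt}, the Koszul complex of the subbundle $Z$ shows that
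$[\cO_Z] \in K_\circ(H \times_X Y)$ is the pullback of
\[ \epsilon_r = \prod_{i<j} \epsilon(A_{i,j-1},\,A_{i+1,j}/A_{ij})
   \in K^\circ Y . \]
Lemma~\ref{lem:res} and flat base change give
$[\cO_{\tOmega_r}] = p^*\rho_*(\epsilon_r)$ in $K_\circ H$.  Since $s^!p^*$
is the identity, $\bOmega_r$ maps to $\rho_*(\epsilon_r)$.  This class
depends only on the bundles $E_j$, not on the maps between them.  We show by
induction on $n$ that it equals \eqref{eq:main}, for all $X$ and all bundles
of the given ranks.  For $n=0$ both classes are $1$.

Let $B$ be the fiber product over $X$ of the bundles $\Gr(r_{i-1,i},E_i)$ for
$1 \le i \le n$, with tautological sequences
$0 \to A_i \to E_i \to Q_i \to 0$.  Then $\rank Q_i = q_i$.  Setting
$A_i = A_{i-1,i}$ makes $Y \to B$ the flag bundle attached to $\bar r$ and
the bundles $A_1,\dots,A_n$, and
$\epsilon_r = \epsilon_{\bar r} \prod_i \epsilon(E_{i-1},Q_i)$.  By
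induction, the pushforward of $\epsilon_r$ to $B$ is
\[ \prod_{i=1}^n \epsilon(E_{i-1},Q_i) \cdot
   \sum_\nu c_\nu(\bar r) \prod_{i=1}^{n-1} G_{\nu_i}(A_{i+1}-A_i) . \]
Expand $G_{\nu_i}(A_{i+1}-A_i)$ by \eqref{eq:split}, using
$A_i \subset E_i$.  Terms with $\ell(\sigma_i) > q_i$ vanish by
\eqref{eq:vanish}, and we are left with
\[ \sum_\nu c_\nu(\bar r) \sum_{\sigma,\tau}
   \Big( \prod_{i=1}^{n-1} d^{\nu_i}_{\sigma_i\tau_i} \Big)
   \prod_{i=1}^n \epsilon(E_{i-1},Q_i)\, G_{\sigma_i}(Q_i)\,
   G_{\tau_{i-1}}(A_i-E_{i-1}) , \]
summed as in \eqref{eq:alg}.  The $i$th factor of the last product comes from
the $i$th Grassmann bundle, so the factors can be pushed to $X$ one at a
time.  By Theorem~\ref{thm:gysin} below, the $i$th factor goes to
$G_{R_i+\sigma_i,\,\tau_{i-1}}(E_i-E_{i-1})$.  Comparison with
\eqref{eq:alg} gives \eqref{eq:main}.
\end{proof}

To recover \eqref{eq:intro}, suppose that $X$ is Cohen--Macaulay and that
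$\Omega_r$ has pure codimension $d(r)$.  The fibers of $Y \to X$ have
dimension $\sum_{i<j} r_{ij}(r_{i+1,j}-r_{ij})$, and $\psi$ is birational on
each fiber over $X$.  So \eqref{eq:filt} shows that $\tOmega_r$ has
codimension $d(r)$ in each fiber of $H$.  It is Cohen--Macaulay, being flat
over $X$ with Cohen--Macaulay fibers.  Local equations for $s(X)$ in $H$
therefore form a regular sequence on $\tOmega_r$.  Hence the higher $\Tor$
sheaves vanish and $\bOmega_r = [\cO_{\Omega_r}]$.


\section{A Gysin formula}\label{sec:gysin}

Let $F$ be a bundle of rank $f=q+d$ on $X$, and let $\pi : \Gr(d,F) \to X$ be
the Grassmann bundle with tautological sequence
$0 \to A \to F \to Q \to 0$, where $\rank A = d$.  We first recall the usual
description of $\pi_*$, with a proof that works over any base.

\begin{lemma}\label{lem:push}
Let $g$ be a polynomial with coefficients in $K^\circ X$ which is symmetric
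in $x_1,\dots,x_q$ and in $x_{q+1},\dots,x_f$.  Evaluate these two sets of
variables on $Q$ and on $A$.  Then $\pi_*\, g(Q,A) = (\Pi_f g)(F)$.
\end{lemma}

\begin{proof}
Let $\theta : \Fl(F) \to X$ be the bundle of complete flags of quotients
$F = F_f \to \dots \to F_1 \to F_0 = 0$.  Set $L_i = \ker(F_i \to F_{i-1})$
and $x_i = 1-L_i^{-1}$.  The maps from $\Fl(F)$ to $\Gr(d,F)$ and to $X$ are
towers of projective bundles, so both push $1$ to $1$.  By the projection
formula it suffices to prove $\theta_*(g) = \theta_*(\Pi_f g)$.  This follows
if $\theta_*(h) = \theta_*(\pi_i h)$ for every polynomial $h$ and every $i<f$.

Write $h = a + b\,(1-x_i)$ with $a$ and $b$ symmetric in $x_i,x_{i+1}$.  Then
$\pi_i h = a$.  Forgetting $F_i$ is a $\mathbb P^1$-bundle along which $b$ is
a pullback and $1-x_i = [\cO(-1)]$ pushes forward to zero.  So
$\theta_*(h) = \theta_*(a)$.
\end{proof}

\begin{thm}\label{thm:gysin}
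Let $E$ be a bundle of rank $e$ on $X$, let $I$ be a sequence of $q$
non-negative integers, and let $J$ be any finite sequence of integers.  Then
\[ \pi_*\big( \epsilon(E,Q)\, G_I(Q)\, G_J(A-E) \big)
   = G_{I+(e-d)^q,\,J}(F-E) . \]
\end{thm}

\begin{proof}
Keep $q$ and $J$ fixed, and let $I$, $d$, and $e$ vary.  For
$x = (x_1,\dots,x_{q+d})$ and $y = (y_1,\dots,y_e)$ define
\begin{multline*}
  D_I(x;y) = \sum_{|S|=q} G_I(x_S)\, G_J(x_{S^c};y)
  \prod_{i \in S}
  \frac{\prod_{k=1}^e (x_i \oplus y_k)}{\prod_{j \in S^c} (x_i \ominus x_j)} \\
  - G_{I+(e-d)^q,\,J}(x;y) .
\end{multline*}
By \eqref{eq:coset}, the sum is $\Pi_f$ applied to the polynomial which
defines $\epsilon(E,Q)\,G_I(Q)\,G_J(A-E)$.  So $D_I$ is an integer
polynomial, symmetric in $x$ and in $y$, and by Lemma~\ref{lem:push} it
suffices to show that $D_I=0$.

The polynomials $D_I$ have the cancellation property
\begin{equation}\label{eq:cancel}
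  D_I(x,\bar t\,;\,y,t) = D_I(x;y) .
\end{equation}
Indeed, a term in which $\bar t$ belongs to $x_S$ contains the factor
$\bar t \oplus t = 0$.  In every other term the new factors $x_i \oplus t$
and $x_i \ominus \bar t$ cancel, and (G1) removes $\bar t$ and $t$ from
$G_J$.  The subtracted term is also covered by (G1), since $e-d$ has not
changed.

Adjoining a zero to $y$ multiplies $G_I(x_S)$ by $\prod_{i \in S} x_i$, which
by \eqref{eq:sym} turns it into $G_{I+(1)^q}(x_S)$.  It also raises $e$ by
one.  Hence $D_I(x;y,0) = D_{I+(1)^q}(x;y)$.  Together with the case $t=0$ of
\eqref{eq:cancel}, this gives
\begin{equation}\label{eq:pad}
  D_I(x;y) = D_{I+(1)^q}(x,0\,;\,y) .
\end{equation}

We now use induction on $e$.  Let $e=0$.  By \eqref{eq:pad} we may assume
that $d$ is large for $J$.  Then $q+d$ is large for $(I-(d)^q,J)$, and the
monomial attached to this sequence in \eqref{eq:sym} is
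\[ \prod_{i=1}^q x_i^{I_i+q-i} \cdot \prod_{j=1}^d x_{q+j}^{J_j+d-j} . \]
Equation \eqref{eq:coset} for this product says exactly that $D_I=0$.

Let $e>0$, and take new variables $z = (z_1,\dots,z_N)$.  By
\eqref{eq:cancel} and induction, $D_{I+(N)^q}(x,z;y)$ vanishes when any one
$z_j$ is set equal to $\bar y_e$.  It is therefore divisible by each of the
distinct irreducible polynomials $z_j \oplus y_e$, and so by their product.
Setting $z=0$ and using \eqref{eq:pad}, we find that $y_e^N$ divides
$D_I(x;y)$.  Since $N$ is arbitrary, $D_I=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.  The three tools of the
original proof are now consequences.  The Thom--Porteous formula is the case
$n=1$ of \eqref{eq:intro}.  The factorization formula
\[ G_{I+(e)^q,\,J}(Q-E) = \epsilon(E,Q)\, G_I(Q)\, G_J(-E) , \]
for any bundle $Q$ of rank $q$, is the case $d=0$ of
Theorem~\ref{thm:gysin}.  Taking $J$ empty here and substituting the result
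into Theorem~\ref{thm:gysin}, we obtain Buch's Gysin formula
\cite[Thm.~7.3]{B}.

\begin{cor}
If $I = (I_1,\dots,I_q)$ has all entries at least $e$ and $J$ is any finite
sequence of integers, then
$\pi_*\big( G_I(Q-E)\, G_J(A-E) \big) = G_{I-(d)^q,\,J}(F-E)$.
\end{cor}


\begin{thebibliography}{99}

\bibitem{A}
J.~Allman, \emph{Grothendieck classes of quiver cycles as iterated residues},
Michigan Math. J. \textbf{63} (2014), 865--888.

\bibitem{B}
A.~S. Buch, \emph{Grothendieck classes of quiver varieties},
Duke Math. J. \textbf{115} (2002), 75--103; arXiv:math/0104029.

\bibitem{BLR}
A.~S. Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of
Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem{BA}
A.~S. Buch, \emph{Alternating signs of quiver coefficients},
J. Amer. Math. Soc. \textbf{18} (2005), 217--237.

\bibitem{BD}
A.~S. Buch, \emph{Quiver coefficients of Dynkin type},
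Michigan Math. J. \textbf{57} (2008), 93--120.

\bibitem{BF}
A.~S. Buch and W.~Fulton, \emph{Chern class formulas for quiver varieties},
Invent. Math. \textbf{135} (1999), 665--687.

\bibitem{CR}
A.~Chatzistamatiou and K.~R\"ulling, \emph{Higher direct images of the
structure sheaf in positive characteristic}, Algebra Number Theory
\textbf{5} (2011), 693--775.

\bibitem{D}
M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert
g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974),
53--88.

\bibitem{FK}
S.~Fomin and A.~N. Kirillov, \emph{Grothendieck polynomials and the
Yang--Baxter equation}, Proc. 6th Conf. on Formal Power Series and Algebraic
Combinatorics, DIMACS, 1994, 183--190.

\bibitem{FL}
W.~Fulton and A.~Lascoux, \emph{A Pieri formula in the Grothendieck ring of a
flag bundle}, Duke Math. J. \textbf{76} (1994), 711--729.

\bibitem{JLP}
T.~J\'ozefiak, A.~Lascoux, and P.~Pragacz, \emph{Classes of determinantal
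varieties associated with symmetric and skew-symmetric matrices},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 662--673.

\bibitem{KS}
A.~Knutson and M.~Shimozono, \emph{Kempf collapsing and quiver loci},
arXiv:math/0608327.

\bibitem{LM}
V.~Lakshmibai and P.~Magyar, \emph{Degeneracy schemes, quiver schemes, and
Schubert varieties}, Internat. Math. Res. Notices (1998), no.~12, 627--640;
arXiv:alg-geom/9709018.

\bibitem{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{Mi}
E.~Miller, \emph{Alternating formulas for $K$-theoretic quiver polynomials},
Duke Math. J. \textbf{128} (2005), 1--17.

\bibitem{NN}
M.~Nakagawa and H.~Naruse, \emph{Universal Gysin formulas for the universal
Hall--Littlewood functions}, arXiv:1604.00451.

\bibitem{P}
P.~Pragacz, \emph{Enumerative geometry of degeneracy loci},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 413--454.

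\bibitem{Ra}
A.~Ramanathan, \emph{Schubert varieties are arithmetically Cohen--Macaulay},
Invent. Math. \textbf{80} (1985), 283--294.

\bibitem{Re}
M.~Reineke, \emph{Quivers, desingularizations and canonical bases}, Studies
in memory of Issai Schur, Progr. Math. \textbf{210}, Birkh\"auser, 2003,
325--344.

\bibitem{Ri}
H.~Riedtmann, \emph{Overlap identities for Littlewood--Schur functions},
arXiv:1805.07250.

\bibitem{RS}
R.~Rim\'anyi and A.~Szenes, \emph{Residues, Grothendieck polynomials and
$K$-theoretic Thom polynomials}, arXiv:1811.02055.

\bibitem{W}
A.~Weber, \emph{Equivariant Chern classes and localization theorem},
arXiv:1110.5515.

\end{thebibliography}

\end{document}
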